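\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{\Large Optimal Pebbling in Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-15mm}

\begin{abstract}
A pebbling move takes two pebbles from a vertex of a graph and puts one pebble on a neighbor.
The optimal pebbling number $\pi^*(G)$ of a graph $G$ is the least number of pebbles that can be placed in such a way that any prescribed vertex can receive a pebble by a sequence of moves.
Bunde et al.~[Pebbling and optimal pebbling in graphs, J. Graph Theory 57 (2008) 215-238] ask two questions about connected graphs $G$ of order $n(G)$ and minimum degree at least $3$:
whether $\pi^*(G)/n(G)$ tends to $0$ as the girth grows, which is known for minimum degree at least $4$,
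and whether $\pi^*(G)\leq \lceil n(G)/2\rceil$.

We answer both questions in the negative.
Every subcubic graph $G$ of order at least $2$ satisfies
$$\pi^*(G)\geq \frac{1}{4}n(G)+1,$$
and the factor $\frac{1}{4}$ is best possible, even for cubic graphs of arbitrarily large girth.
Minimum degree at least $3$ and large girth imply $\pi^*(G)\leq \left(\frac{1}{2}+\epsilon\right)n(G)$,
but there are infinitely many connected cubic planar graphs $G$ with $\pi^*(G)\geq \left(\frac{1}{2}+\frac{1}{378}\right)n(G)$.
\end{abstract}

{\small
\begin{tabular}{lp{11cm}}
\textbf{Keywords:} & optimal pebbling, exponential domination, subcubic graph, cubic graph, girth, chip-firing\\
\textbf{MSC2020:} & 05C57, 05C69
\end{tabular}
}

\pagebreak

\section{Introduction}

All graphs in this paper are finite, simple, and undirected.

Graph pebbling, which goes back to Chung \cite{c}, models the transport of a resource of which one half is lost on every edge.
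The optimal pebbling number, introduced by Pachter, Snevily, and Voxman \cite{psv}, measures how much of the resource must be stored so that a demand at any one vertex can be met.
It is NP-hard to compute \cite{mc}, and it has been studied for paths and cycles \cite{bccmw,psv}, hypercubes \cite{m2,p}, grids \cite{gkp}, and graphs of given minimum degree \cite{bccmw,chkp}.

Let $G$ be a graph.
We write $n(G)$ for its order, $N_G(u)$ for the neighborhood of a vertex $u$, and $[k]$ for $\{1,\ldots,k\}$.
The graph is {\it subcubic} if its maximum degree is at most $3$.
A {\it distribution} on $G$ is a function $D$ that assigns a non-negative integer number of pebbles to every vertex.
Its size is $|D|=\sum_{u\in V(G)}D(u)$, and ${\rm odd}(D)$ is the number of vertices $u$ for which $D(u)$ is odd.
A {\it move} from $u$ to a neighbor $v$ requires two pebbles on $u$, removes them, and adds one pebble to $v$.
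A vertex is {\it reachable} if some possibly empty sequence of moves starting from $D$ leaves a pebble on it,
and $D$ is {\it solvable} if all vertices are reachable.
The {\it optimal pebbling number} $\pi^*(G)$ is the minimum size of a solvable distribution.

\medskip

\noindent Our starting point is the work of Bessy, Ochem, and Rautenbach \cite{bor} on exponential domination, where the influence of a dominating vertex is also halved on every edge.
Their key observation is that, in a subcubic graph, this halving exactly offsets the branching:
what enters a vertex along one edge can leave along at most two others, so the total does not grow.
They deduce that the influence on a vertex is bounded, and that full binary trees are precisely the structures that transmit it without loss.
We apply this balance to pebbling, where it becomes an exact conservation law, and where rounding causes losses that can be counted.

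For a distribution $D$ on $G$, adjacent vertices $u$ and $v$, and a non-negative integer $t$, let $m_0(u,v)=0$,
\begin{equation}\label{erec}
m_{t+1}(u,v)=\left\lfloor\frac{1}{2}\left(D(u)+\sum_{w\in N_G(u)\setminus\{v\}}m_t(w,u)\right)\right\rfloor,
\end{equation}
and
$$R_t(v)=D(v)+\sum_{u\in N_G(v)}m_t(u,v).$$
By induction, these quantities are non-decreasing in $t$.
The recursion (\ref{erec}) is the usual greedy rule for pebbling towards the root of a tree, applied in all directions at once.
It is related to pebbling in $G$ as follows.

\begin{lemma}\label{lemmam}
Let $D$ be a distribution on a graph $G$, and let $v$ be a vertex of $G$.
\begin{enumerate}[(i)]
\item If $v$ is reachable, then $R_t(v)\geq 1$ for all sufficiently large $t$.
\item If $R_t(v)\geq 1$ and $G$ has girth at least $2t+1$, then $v$ is reachable.
\end{enumerate}
\end{lemma}
If $G$ is cubic, then $m_t(u,v)$ occurs in the recursion for exactly two other ordered pairs, each time with the factor $\frac{1}{2}$.
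Therefore, (\ref{erec}) describes a chip-firing game in which no chip is ever created or destroyed.

Bunde et al.~\cite{bccmw} show that every connected graph $G$ satisfies $\pi^*(G)\leq \left\lceil\frac{2}{3}n(G)\right\rceil$, and they study how minimum degree and girth improve this bound.
They prove the following statement for minimum degree at least $6$, and ask whether it holds for minimum degree $3$, $4$, and $5$.

\begin{theorem}[Bunde et al.~\cite{bccmw}, Czygrinow et al.~\cite{chkp}]\label{theoremold}
Let $\epsilon>0$. Every connected graph $G$ of minimum degree at least $4$ and sufficiently large girth satisfies $\pi^*(G)\leq\epsilon n(G)$.
\end{theorem}
Czygrinow et al.~\cite{chkp} settle the degrees $4$ and $5$, and explicitly leave the degree $3$ open.
Two facts might suggest a positive answer.
Firstly, the exponential domination number of cubic graphs of large girth is $o(n(G))$ \cite{bor}.
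Secondly, the standard tool for lower bounds, the {\it weight inequality}
$\sum_{u}D(u)2^{-{\rm dist}_G(u,v)}\geq 1$ for reachable vertices $v$ \cite{m1,bccmw},
is satisfied in a cubic graph of girth at least $2t+1$ by the constant function $\frac{2}{3t}$.
Nevertheless, the answer is negative, and the reason has nothing to do with the girth.

\begin{theorem}\label{theoremlb}
If $D$ is a solvable distribution on a subcubic graph $G$, then
$$3|D|+{\rm odd}(D)\geq n(G)+2.$$
In particular, $\pi^*(G)\geq \frac{1}{4}n(G)+1$ whenever $n(G)\geq 2$.
\end{theorem}
We know of no earlier linear lower bound for all subcubic, or all cubic, graphs.
Besides the conservation law, the proof uses a parity argument and an orientation by last firings.
Comparing last firings is a classical device for bounding the number of chips in a chip-firing game; see \cite{bls,bl,kt}.

A single pile of $2^r$ pebbles reaches at most $3\cdot 2^r-2$ vertices of a subcubic graph, so one might expect $\frac{1}{3}$ to be the correct factor.
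However, single pebbles can cooperate through the lossless trees of \cite{bor}, and this makes $\frac{1}{4}$ best possible.

\begin{theorem}\label{theoremsharp}
For all $\epsilon>0$ and $g$, some connected cubic graph $G$ of girth at least $g$ satisfies
$\pi^*(G)\leq\left(\frac{1}{4}+\epsilon\right)n(G)$.
\end{theorem}
The second question of Bunde et al.~\cite{bccmw} is whether $\pi^*(G)\leq\left\lceil\frac{1}{2}n(G)\right\rceil$ for every connected graph $G$ of minimum degree at least $3$.
Adapting the random selection with subsequent repair from \cite{bor}, we show that this is asymptotically true for large girth.

\begin{theorem}\label{theoremgirth}
Let $0<\epsilon<1$ and $t=\lceil 17\epsilon^{-3/2}\rceil$.
If $G$ has minimum degree at least $3$ and girth at least $2t+1$, then $\pi^*(G)\leq\left(\frac{1}{2}+\epsilon\right)n(G)$.
\end{theorem}
Without the girth condition, the proposed bound fails by a linear term.

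\begin{theorem}\label{theoremhalf}
For every integer $k\geq 3$, there is a connected cubic planar graph $G$ of order $126k$ with
$\pi^*(G)\geq\left(\frac{1}{2}+\frac{1}{378}\right)n(G)$.
\end{theorem}
Section \ref{secproofs} contains the proofs in the order of the statements, and Section \ref{secopen} lists what remains open.

\section{Proofs of the results}\label{secproofs}

{\it Proof of Lemma \ref{lemmam}:}
(i) Fix a sequence of moves that leaves a pebble on $v$.
Let $x_j(u,w)$ be the number of moves from $u$ to $w$ among the first $j$ moves, and let $y_j(u,w)=x_j(u,w)-x_j(w,u)$.
We show by induction on $j$ that $y_j\leq m_j$, which is clear for $j=0$.

Let the $j$th move go from $u$ to $u'$.
Since $y(u,u')$ is the only value that increases, it suffices to consider this pair.
The number of pebbles on $u$ after the move is non-negative, and so
\begin{eqnarray*}
0&\leq& D(u)+\sum_{w\in N_G(u)}\big(x_j(w,u)-2x_j(u,w)\big)\\
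&\leq& D(u)+\sum_{w\in N_G(u)\setminus\{u'\}}y_j(w,u)-2y_j(u,u').
\end{eqnarray*}
For $w\neq u'$, we have $y_j(w,u)=y_{j-1}(w,u)\leq m_{j-1}(w,u)$.
As $y_j(u,u')$ is an integer, (\ref{erec}) yields $y_j(u,u')\leq m_j(u,u')$.

After $j$ moves, the number of pebbles on $v$ is at most $D(v)+\sum_{u\in N_G(v)}y_j(u,v)\leq R_j(v)$, and (i) follows.

\medskip

\noindent (ii) By the girth condition, the paths of length at most $t$ starting in $v$ form a tree rooted in $v$, in which every vertex of depth less than $t$ has the same neighbors as in $G$.
For $i=t,t-1,\ldots,1$, let every vertex $u$ of depth $i$ make as many moves as possible to its parent $u^-$.
By (\ref{erec}), it makes exactly $m_{t-i+1}(u,u^-)$ moves.
In the end, there are $R_t(v)$ pebbles on $v$. $\Box$

\medskip

\noindent {\it Proof of Theorem \ref{theoremlb}:}
By Lemma \ref{lemmam}(i), there is some $t$ such that $R_t(u)\geq 1$ for every vertex $u$.

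We give every vertex $u$ exactly three {\it ports}: a port $(u,v)$ for each neighbor $v$, and spare ports if $u$ has degree less than $3$.
Initially, each port of $u$ holds $D(u)$ {\it chips}.
A port $(u,v)$ holding at least two chips may {\it fire}.
It then loses two chips, and each of the two ports of $v$ other than $(v,u)$ gains one chip.
Spare ports never fire.
At all times there are $3|D|$ chips in total.
Moreover, a firing changes the number of chips at a vertex by $0$ or $\pm 2$, so the number of chips at $u$ always has the parity of $D(u)$.

We play $t$ rounds.
In round $i$, every port $(u,v)$ fires $m_i(u,v)-m_{i-1}(u,v)$ times, the firings being performed one at a time in any order.
This is possible: including its initial chips, the port $(u,v)$ has received
$$D(u)+\sum_{w\in N_G(u)\setminus\{v\}}m_{i-1}(w,u)\geq 2m_i(u,v)$$
chips before round $i$.
Let $c(u)$ be the final number of chips at $u$, rounded up to an even integer.
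By the above remarks,
\begin{equation}\label{esum}
\sum_{u\in V(G)}c(u)=3|D|+{\rm odd}(D).
\end{equation}

Call an edge $uv$ {\it used} if $(u,v)$ or $(v,u)$ has fired.
If no edge is used, then $D(u)=R_t(u)\geq 1$ for every $u$, and $3|D|\geq n(G)+2$.
Hence, we may assume that some edge is used.
For a used edge $uv$, let $\tau(uv)$ be the time of the last firing of one of its two ports, and direct the edge from $u$ to $v$ if the port firing at that time is $(u,v)$.
Let $d^-(u)$ and $d^+(u)$ be the resulting indegree and outdegree of $u$.
The remaining $d^0(u)=3-d^-(u)-d^+(u)$ ports of $u$, which are spare or belong to unused edges, are {\it idle}.
We make two observations.
\begin{enumerate}[(A)]
\item If $wu$ is directed towards $u$, and $uv$ is a used edge with $\tau(uv)<\tau(wu)$, then the last firing of $(w,u)$ puts a chip on $(u,v)$, and $(u,v)$ does not fire afterwards.
In particular, the ports of $u$ that belong to incoming edges end with at least $\binom{d^-(u)}{2}$ chips in total.
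\item An idle port of $u$ never fires and receives a chip from every firing of a port $(w,u)$.
Hence, it ends with $R_t(u)\geq 1$ chips.
If $d^-(u)\geq 2$, then $R_t(u)\geq 2$.
The same holds if $d^+(u)\geq 1$, because some port of $u$ has fired, and no port of $u$ receives more than $R_t(u)$ chips.
\end{enumerate}
Let $f(u)=c(u)+d^+(u)-d^-(u)$.

\begin{claim}\label{claimf}
Every vertex $u$ satisfies $f(u)\geq 1$, and some vertex $u$ satisfies $f(u)\geq 3$.
\end{claim}
{\it Proof of Claim \ref{claimf}:}
By (B), we have $c(u)\geq d^0(u)$, and so $f(u)\geq 3-2d^-(u)$.
This settles $d^-(u)\leq 1$.
If $(d^-(u),d^+(u))$ equals $(2,0)$, $(2,1)$, or $(3,0)$, then (A) and (B) provide at least $3$, $1$, or $3$ chips at $u$, respectively.
Since $c(u)$ is even, it is at least $4$, $2$, or $4$, respectively, and $f(u)\geq 1$.

Now let $uv$ be the used edge with the smallest value of $\tau$, directed from $u$ to $v$.
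If $d^-(u)=0$, then $f(u)\geq 3$, as seen above.
By (A), the port $(u,v)$ ends with at least $d^-(u)$ chips, none of which was counted so far.
Therefore, if $(d^-(u),d^+(u))$ equals $(1,1)$, $(1,2)$, or $(2,1)$, then there are at least $3$, $1$, or $3$ chips at $u$, respectively.
Again, $c(u)$ is at least $4$, $2$, or $4$, and $f(u)\geq 3$. $\Box$

\medskip

\noindent The indegrees and the outdegrees have the same sum.
Thus, (\ref{esum}) and Claim \ref{claimf} imply
$$3|D|+{\rm odd}(D)=\sum_{u\in V(G)}f(u)\geq n(G)+2.$$
If some vertex carries at least two pebbles, then ${\rm odd}(D)\leq |D|-2$, and so $4|D|\geq n(G)+4$.
Otherwise, no move is possible, and $|D|=n(G)$, which is at least $\frac{1}{4}n(G)+1$ for $n(G)\geq 2$. $\Box$

\medskip

\noindent The first inequality of Theorem \ref{theoremlb} is an equality for a pile of $2^r$ pebbles, $r\geq 1$, at the center of the ball of radius $r$ in the infinite cubic tree.
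It also shows that a solvable distribution of size close to $\frac{1}{4}n(G)$ consists almost entirely of single pebbles, which guides the next construction.

\medskip

\noindent {\it Proof of Theorem \ref{theoremsharp}:}
Let $h$ be a positive integer.
We start with a rooted tree whose levels are $\{r\},C_1,A_1,C_2,A_2,\ldots,C_h,A_h,C_{h+1}$.
The root $r$ has three children, and, for $i\in[h]$, every vertex in $C_i$ has one child, and every vertex in $A_i$ has two children.
Thus, $|C_i|=3\cdot 2^{i-1}$.
The words parent and child always refer to this tree.

For every $i\in [h]$, add a tree $M_i$ whose set of leaves is $C_i$ and whose other $|C_i|-2$ vertices are new and have degree $3$.
Finally, add a cycle with vertex set $C_{h+1}$.
The resulting graph $H$ is connected and cubic.
Let $D$ put two pebbles on $r$, one pebble on each vertex in $C_1\cup\cdots\cup C_h$, and no pebble elsewhere.
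We obtain
$$n(H)=1+\sum_{i=1}^h(3|C_i|-2)+3\cdot 2^h=12\cdot 2^h-2h-8
\quad\mbox{ and }\quad |D|=3\cdot 2^h-1.$$
Fix $h$ so large that $|D|\leq\left(\frac{1}{4}+\epsilon\right)n(H)$.

Say that $u$ {\it sends} $q$ to a neighbor $v$ if $m_t(u,v)\geq q$ for some $t$.
Every vertex sends $0$ to each neighbor.
By (\ref{erec}), if the two neighbors of $u$ other than $v$ send $q$ and $q'$ to $u$, then $u$ sends $\lfloor (D(u)+q+q')/2\rfloor$ to $v$.
In particular, the trees $M_i$ are lossless:
\begin{quote}
$(*)$ If every vertex in $C_i$ sends $q$ to its neighbor in $M_i$, then $q$ is sent along every edge of $M_i$ in both directions.
\end{quote}
Indeed, for an edge $uv$ of $M_i$, it follows by induction on the order of the component of $M_i-uv$ containing $u$ that $u$ sends $q$ to $v$.

\begin{claim}\label{claimwave}
If $1\leq i\leq j\leq h+1$, then every vertex in $C_i$ is sent $j-i+1$ by its parent.
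\end{claim}
{\it Proof of Claim \ref{claimwave}:}
We use induction on $j$.
The case $j=1$ follows from $D(r)=2$.
Suppose that the statement holds for some $j\leq h$, and let $q_i=j-i+1$ for $i\in[j+1]$.

First, we show for $i=j+1,j,\ldots,1$ that every vertex in $C_i$ sends $q_i$ to its parent.
This is trivial for $q_{j+1}=0$.
Let $i\leq j$, and let $u\in C_i$ have the child $u^+$.
Both children of $u^+$ send $q_i-1$ to $u^+$, and so $u^+$ sends $q_i-1$ to $u$.
The parent of $u$ sends $q_i$ to $u$, and $D(u)=1$.
Hence, $u$ sends $q_i$ to its neighbor in $M_i$.
As this holds for all of $C_i$, $(*)$ implies that this neighbor sends $q_i$ back to $u$.
Consequently, $u$ sends $(1+q_i+(q_i-1))/2=q_i$ to its parent.

Next, we show for $i=1,\ldots,j+1$ that every vertex in $C_i$ is sent $q_i+1$ by its parent, which is the statement for $j+1$.
The root is sent $q_1$ by all its children, and $D(r)=2$, so it sends $q_1+1$ to each of them.
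Now let $i\leq j$, and let $u\in C_i$ be sent $q_i+1$ by its parent.
Since $u$ is also sent $q_i$ by its neighbor in $M_i$, it sends $q_i+1$ to its child $u^+$.
Each child of $u^+$ sends $q_i-1$ to $u^+$.
Therefore, $u^+$ sends $q_i=q_{i+1}+1$ to both its children. $\Box$

\medskip

\noindent By Claim \ref{claimwave}, every vertex in $C_1\cup\cdots\cup C_{h+1}$ is sent $1$ by its parent.
For $i\in[h]$, every vertex in $C_i$ thus sends $1$ to its child and to its neighbor in $M_i$, and, by $(*)$, all vertices of $M_i$ are sent $1$.
Hence, there is some $t$ such that $R_t(v)\geq 1$ for every vertex $v$ of $H$.

It remains to pass to a cover of large girth, for which we recall a standard construction.
For a cubic graph $F$, let $F'$ have the vertices $(u,S)$ with $u\in V(F)$ and $S\subseteq E(F)$, where $(u,S)$ is adjacent to $(v,S\triangle\{uv\})$ for every $v\in N_F(u)$.
The projection to the first coordinate is a covering map, that is, it maps neighborhoods bijectively onto neighborhoods.
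A cycle of $F'$ projects to a closed walk in $F$ that never turns back and uses every edge an even number of times.
The edges of this walk form a graph of minimum degree at least $2$, which contains a cycle.
So the girth of $F'$ is at least twice that of $F$.

Iterating this construction and taking a component, we obtain a connected cubic graph $G$ of girth at least $\max\{g,2t+1\}$ and a covering map $\phi$ from $G$ to $H$.
Since $H$ is connected, all its vertices have the same number of preimages.
Thus, the distribution $D\circ\phi$ has size at most $\left(\frac{1}{4}+\epsilon\right)n(G)$.
By induction on $i$, the value $m_i(u,v)$ for $D\circ\phi$ equals the value $m_i(\phi(u),\phi(v))$ for $D$.
By Lemma \ref{lemmam}(ii), $D\circ\phi$ is solvable. $\Box$

\medskip

\noindent {\it Proof of Theorem \ref{theoremgirth}:}
Let $p=\frac{1+\epsilon}{4}$, and let the random distribution $D_0$ put two pebbles on each vertex independently with probability $p$.

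Let $v$ be a vertex.
By the conditions on the degree and the girth, $G$ contains a complete binary tree of depth $t$ rooted in $v$.
Starting with the leaves, let each vertex of this tree other than $v$ make as many moves as possible to its parent.
The number of moves made by a child of $v$ is distributed as $X_t$, where $X_0=0$ and
$$X_{i+1}=B+\left\lfloor\frac{X_i'+X_i''}{2}\right\rfloor=B+\frac{X_i'+X_i''}{2}-\frac{I}{2}.$$
Here $B$, $X_i'$, and $X_i''$ are independent, $B$ is a Bernoulli variable with mean $p$, $X_i'$ and $X_i''$ are copies of $X_i$, and $I$ indicates that $X_i'+X_i''$ is odd.

If $X_i$ is odd with probability $\theta$, then ${\bf E}[I]=2\theta(1-\theta)\leq\frac{1}{2}$.
Hence, ${\bf E}[X_{i+1}]\geq {\bf E}[X_i]+\frac{\epsilon}{4}$, and ${\bf E}[X_t]\geq\frac{\epsilon t}{4}$.
By the triangle inequality, the standard deviation $s_i$ of $X_i$ satisfies
$s_{i+1}\leq \frac{1}{2}+\frac{s_i}{\sqrt{2}}+\frac{1}{4}$,
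which gives $s_i\leq 3$ for every $i$.
Chebyshev's inequality now implies
$${\bf P}[v\mbox{ is not reachable}]\leq {\bf P}[X_t=0]\leq\frac{144}{\epsilon^2t^2}\leq\frac{\epsilon}{2}.$$
Adding one pebble to each vertex that is not reachable turns $D_0$ into a solvable distribution of expected size at most
$\left(2p+\frac{\epsilon}{2}\right)n(G)=\left(\frac{1}{2}+\epsilon\right)n(G)$. $\Box$

\medskip

\noindent The graphs for Theorem \ref{theoremhalf} are assembled from rooted pieces, and we need to know how such pieces interact.
Let $D$ be a distribution on a connected graph $F$ with a root $r$.
The {\it supply} of $D$ is the largest number of pebbles that can be gathered on $r$.
The {\it demand} of $D$ is the least number of pebbles that must be added to $r$ in order to make $D$ solvable.

We use the No-Cycle Lemma \cite{m1,mc}, see also \cite{bccmw}:
from every sequence of moves one can select moves that can be executed in some order, form no directed cycle, and leave at least as many pebbles on every vertex as the original sequence.

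\begin{lemma}\label{lemmaglue}
Let $G$ be the union of disjoint connected graphs $F_1,\ldots,F_k$ with roots $r_1,\ldots,r_k$, and of a graph $K$ with vertex set $\{r_1,\ldots,r_k\}$.
Let $D$ be a distribution on $G$ whose restriction to $F_i$ has supply $\sigma_i$.
Let $\rho_i$ be the largest number of pebbles that can be moved to $r_i$ within $K$, starting with $\sigma_j$ pebbles on $r_j$ for every $j\neq i$, and none on $r_i$.
\begin{enumerate}[(i)]
\item At most $\sigma_i+\rho_i$ pebbles can be gathered on $r_i$ in $G$.
\item If $D$ is solvable, then its restriction to $F_i$ has demand at most $\rho_i$.
\item If $K$ is complete, then $\rho_i=\sum_{j\neq i}\lfloor\sigma_j/2\rfloor$, and the bound in (i) is attained.
\item If $K$ is a cycle, then $\sum_i\rho_i\leq 2\sum_i\sigma_i$.
\end{enumerate}
\end{lemma}
{\it Proof:}
Consider a shortest sequence of moves that leaves at least a given number of pebbles on a vertex $v$ of $F_i$.
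By the No-Cycle Lemma, its moves form no directed cycle.
Moves into a vertex other than $v$ from which no move starts could be omitted, so every move lies on a directed path that ends in $v$.
Consequently, no move starts in $v$, no move goes from $r_i$ to another root, and, for $j\neq i$, no move goes from $r_j$ into $F_j-r_j$.

Split the moves into three groups: those in the graphs $F_j$ with $j\neq i$, those in $K$, and those in $F_i$.
All moves leaving a given vertex belong to one group, and all moves entering it belong to the same or an earlier group.
Hence, we may execute the groups one after the other, each in its original order.
The first group leaves at most $\sigma_j$ pebbles on $r_j$, and so the second group adds at most $\rho_i$ pebbles to $r_i$.
This proves (ii).
If $v=r_i$, then the third group does not use the added pebbles, and (i) follows.

For (iii), note that no move in $K$ increases $P(r_i)+\sum_{j\neq i}\lfloor P(r_j)/2\rfloor$, where $P$ is the current distribution.
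Equality is attained by gathering the supplies and moving directly to $r_i$.
For (iv), note that no move in $K$ increases $\sum_jP(r_j)2^{-{\rm dist}_K(r_i,r_j)}$.
Thus, $\rho_i\leq\sum_{j\neq i}\sigma_j2^{-{\rm dist}_K(r_i,r_j)}$.
Summing over $i$ gives (iv), because a cycle has at most two vertices at each distance from $r_j$. $\Box$

\medskip

\noindent {\it Proof of Theorem \ref{theoremhalf}:}
Let $T_0$ arise from $K_4$ by subdividing one edge once, and let the new vertex be its root.
Given $T_j$, let $T_j^+$ arise by adding a new root adjacent to the old one.
Let $T_{j+1}$ arise from two disjoint copies of $T_j^+$ by adding a new root and the three edges of a triangle on this root and the roots of the two copies.
The orders of $T_0,\ldots,T_4$ are $5$, $13$, $29$, $61$, and $125$.
Let $G$ arise from $k$ disjoint copies of $T_4^+$ by adding a cycle on their roots.
The graph $G$ is connected, cubic, and of order $126k$.
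It is planar, because all its blocks are.

For a distribution $D$ with demand $a$ and supply $\sigma$ on a rooted graph $F$, let
$$b=\left\lfloor\frac{\sigma}{2}\right\rfloor\quad\mbox{ and }\quad s=2|D|-2\left\lfloor\frac{n(F)}{2}\right\rfloor+a-2b.$$
We call $(a,b,s)$ the {\it type} of $D$.
Note that $s$ and $a$ have the same parity.
For an integer $x$, let ${\rm par}(x)\in\{0,1\}$ be its residue modulo $2$.
We first record how the two construction steps act on types.

Let a distribution on $T_j^+$ have type $(a^+,b^+,s^+)$, put $d$ pebbles on the root, and have type $(a,b,s)$ on $T_j$.
We apply Lemma \ref{lemmaglue} with $K=K_2$, both to this distribution and to the solvable one obtained by adding $a^+$ pebbles to the root.
It shows that the supply is $d+b$, and that
\begin{equation}\label{ep1}
a^++d\geq 2a\quad\mbox{ and }\quad a^++d+b\geq 1.
\end{equation}
Since $2b^+=d+b-{\rm par}(d+b)$, and $n(T_j)$ is odd, the definition of $s^+$ gives
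\begin{equation}\label{ep2}
s^+=(s+a+b-2)+(a^++d-2a)+{\rm par}(d+b).
\end{equation}

Now let a distribution on $T_{j+1}$ have type $(a,b,s)$, put $d$ pebbles on the root, and have types $(a_1,b_1,s_1)$ and $(a_2,b_2,s_2)$ on the two copies of $T_j^+$.
In the same way, Lemma \ref{lemmaglue} with $K=K_3$ shows that the supply is $\sigma=d+b_1+b_2$, and that
\begin{equation}\label{et1}
a+d\geq 2(a_1-b_2),\quad a+d\geq 2(a_2-b_1),\quad\mbox{ and }\quad a+\sigma\geq 1.
\end{equation}
Let $e=a+\sigma-a_1-a_2$.
The definition of $s$ and (\ref{et1}) give
\begin{equation}\label{et2}
s=s_1+s_2+e+{\rm par}(\sigma)\quad\mbox{ and }\quad e\geq |(a_1+b_1)-(a_2+b_2)|.
\end{equation}

\begin{claim}\label{claimnonneg}
For every $j\geq 0$, the following statements hold.
\begin{enumerate}[(i)]
\item Every type $(a,b,s)$ on $T_j$ satisfies $s\geq 0$ and differs from $(0,0,0)$.
\item Every type $(a^+,b^+,s^+)$ on $T_j^+$ satisfies $s^+\geq 0$.
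If $s^+=0$, then $(a^+,b^+)$ and the type of the restriction to $T_j$ appear in a common row of the following table.
\end{enumerate}
$$\begin{array}{c|l}
\mbox{type on $T_j$}&(a^+,b^+)\\ \hline
(2,0,0)&(4,0),\ (2,1),\ (0,2)\\
(0,1,0)&(0,0),\ (0,1)\\
(1,0,1)&(2,0),\ (0,1)\\
(0,2,0)&(0,1)
\end{array}$$
\end{claim}
{\it Proof of Claim \ref{claimnonneg}:}
Let $D$ be a distribution on $T_0$.
Two pebbles reach at most four vertices, and so $|D|+a\geq 3$.
We have $s=(|D|+a-4)+(|D|-2b)$ and $|D|\geq 2b$.
If $s<0$, then $|D|+a=3$ and $|D|=2b$.
The second equation forces all pebbles of $D$ to lie on the root.
By the first, three pebbles on the root would be solvable, which is false, as there are vertices at distance $2$.
If $a=b=0$, then $s=2|D|-4\geq 2$.
This proves (i) for $j=0$.

Next, we derive (ii) from (i) for the same $j$.
Recall that $s+a$ is even.
If $s+a+b\leq 1$, then the type on $T_j$ is $(0,1,0)$, and (\ref{ep2}) reads $s^+=a^++d+{\rm par}(d+1)-1$.
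This is non-negative, and it vanishes only for $a^+=0$ and $d\leq 1$, which gives the second row.
If $s+a+b\geq 2$, then $s^+\geq 0$ by (\ref{ep1}) and (\ref{ep2}).
Equality requires that $s+a+b=2$, $a^++d=2a$, and $d+b$ is even.
The type on $T_j$ is then $(2,0,0)$, $(1,0,1)$, $(0,2,0)$, or $(0,0,2)$.
The first three yield the remaining rows, and the last one contradicts $a^++d+b\geq 1$.

Finally, we derive (i) for $j+1$ from (ii) for $j$.
By (\ref{et2}), we have $s\geq 0$.
If $s=0$, then $\sigma$ is even, and (\ref{et1}) implies $a+2b=a+\sigma\geq 1$. $\Box$

\begin{claim}\label{claimtypes}
The type $(2,0,0)$ does not occur on $T_j$ for $j\geq 1$,
the type $(0,1,0)$ does not occur for $j\geq 2$, and
the type $(1,0,1)$ does not occur for $j\geq 3$.
\end{claim}
{\it Proof of Claim \ref{claimtypes}:}
Consider a distribution on $T_{j+1}$, with the notation of (\ref{et1}) and (\ref{et2}).
We begin with an observation.
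\begin{quote}
$(**)$ If $s_1=s_2=e=0$ and $a+\sigma=2$, then $a=0$, and the type $(2,0,0)$ occurs on $T_j$.
\end{quote}
Indeed, $a_1$ and $a_2$ are even and have the sum $2$, say $a_1=0$ and $a_2=2$.
By (\ref{et2}), we have $b_1=b_2+2\geq 2$.
Hence, $\sigma\geq 2$ and $a=0$, and only the first row of the table allows such a value of $b_1$.

If the type is $(2,0,0)$ or $(0,1,0)$, then all four summands of $s$ in (\ref{et2}) vanish, and $a+\sigma=a+2b=2$.
By $(**)$, the type is $(0,1,0)$, and $(2,0,0)$ occurs on $T_j$.
This proves the first two statements.

If the type is $(1,0,1)$, then $\sigma\leq 1$.
For $\sigma=1$, (\ref{et2}) gives $s_1=s_2=e=0$, and $(**)$ contradicts $a=1$.
So $d=b_1=b_2=0$.
Now (\ref{et1}) implies $a_1=a_2=0$, and hence, $e=1$ and $s_1=s_2=0$.
By the table, the type $(0,1,0)$ occurs on $T_j$, which proves the third statement. $\Box$

\begin{claim}\label{claimfour}
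Every distribution $D$ of type $(a,b,s)$ on $T_4$ satisfies $|D|\geq 63+b-\lfloor a/2\rfloor$.
\end{claim}
{\it Proof of Claim \ref{claimfour}:}
As $s=2|D|-124+a-2b$, it suffices to show that $s\geq 2$.
Suppose that $s\leq 1$.
By (\ref{et2}) and symmetry, we may assume that $s_1=0$.
By Claim \ref{claimtypes}, only the last row of the table is possible for $T_3$, and so $(a_1,b_1)=(0,1)$.
If $s_2=0$, then also $(a_2,b_2)=(0,1)$, and $s\geq e=a+d+2\geq 2$, a contradiction.
Hence, $s_2=1$ and $e={\rm par}(\sigma)=0$.
Now $a_2$ is odd, and $a_2+b_2=1$ by (\ref{et2}), that is, $(a_2,b_2)=(1,0)$.
It follows that $0=e=a+d$, and so $\sigma=1$, which contradicts ${\rm par}(\sigma)=0$. $\Box$

\medskip

\noindent Let $D$ be a solvable distribution on $G$.
We apply Lemma \ref{lemmaglue} to the $k$ copies of $T_4^+$ and the cycle on their roots.
In the $i$th copy, let $D$ have demand $a_i^+$, put $d_i$ pebbles on the root, and have type $(a_i,b_i,s_i)$ on $T_4$.
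Its supply in this copy is $\sigma_i=d_i+b_i$.
By Lemma \ref{lemmaglue}(ii) and (\ref{ep1}),
$$\sigma_i+\rho_i\geq d_i+b_i+a_i^+\geq\max\{1,2a_i\}.$$
Every positive integer $x$ satisfies $\lfloor x/4\rfloor\leq (x-1)/3$, and hence,
$\lfloor a_i/2\rfloor\leq(\sigma_i+\rho_i-1)/3$.
Using Claim \ref{claimfour} and Lemma \ref{lemmaglue}(iv), we conclude that
\begin{eqnarray*}
|D|&\geq&\sum_{i=1}^k\left(63+b_i+d_i-\left\lfloor\frac{a_i}{2}\right\rfloor\right)\\
&\geq& 63k+\frac{k}{3}+\frac{1}{3}\sum_{i=1}^k(2\sigma_i-\rho_i)\\
&\geq& 63k+\frac{k}{3}\\
&=&\left(\frac{1}{2}+\frac{1}{378}\right)n(G).\quad\Box
\end{eqnarray*}

\section{Open problems}\label{secopen}

Theorems \ref{theoremlb} and \ref{theoremsharp} determine how small $\pi^*(G)/n(G)$ can be for cubic graphs, but they leave open how large it can be.

As $g$ grows, the supremum of this ratio over the cubic graphs of girth at least $g$ tends to a limit between $\frac{1}{4}$ and $\frac{1}{2}$.
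What is this limit?
What is the smallest $c$ such that $\pi^*(G)\leq cn(G)+O(1)$ for all connected graphs $G$ of minimum degree at least $3$?
By Theorem \ref{theoremhalf} and \cite{bccmw}, it lies between $\frac{95}{189}$ and $\frac{2}{3}$.
Our counterexamples have many bridges and triangles.
Does $\pi^*(G)\leq\left\lceil\frac{1}{2}n(G)\right\rceil$ hold for $3$-connected graphs, or for connected triangle-free graphs of minimum degree at least $3$?
Finally, how does the minimum of $\pi^*(G)-\frac{1}{4}n(G)$ over the subcubic graphs of a given order grow?

\end{document}
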